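\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm-nonum}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\Ub}{\overline U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\tm}{\widetilde m}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}

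\title[Automorphisms of quantum affine algebras]{Automorphisms of Quantum Affine Algebras of Types $A$ and $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Drinfeld realization of a quantum affine algebra is built from the action of the affine braid group. We prove that for $\widehat{\mathfrak{sl}}_{N+1}$ and $\widehat{\mathfrak{sp}}_{2N}$, $N\ge2$, this action accounts for all the symmetries of the algebra. Every algebra automorphism is a product of braid operators, diagram automorphisms, the Chevalley involution, and automorphisms that multiply the Chevalley generators by units. The same holds for the quantum loop algebras. In particular, the Drinfeld realization is unique up to these symmetries. The proof attaches a valuation to an automorphism, computes it by means of difference operators, and lowers it with braid operators.
\end{abstract}

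\maketitle

\section{Introduction}

A quantum affine algebra $U_q(\gh)$ can be presented by finitely many Chevalley generators, or by Drinfeld's currents \cite{Dr}. Beck \cite{Be} passed from the first presentation to the second by applying Lusztig's braid operators \cite{Lu} to the Chevalley generators, and Damiani \cite{Da} completed the proof that the two presentations agree. The same operators drive the theory in the super case. Building on Yamane's work \cite{Yam}, Bezerra, Futorny and Kashuba \cite{BFK} normalized them for the orthosymplectic series, and obtained the currents from the resulting braid group action.

These constructions leave open whether the braid group is the whole source of symmetry. Two isomorphisms between the presentations differ by an automorphism of $U_q(\gh)$. So to ask how unique the Drinfeld realization is amounts to asking for the group of all algebra automorphisms, with no condition on the coproduct or on a filtration.

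The automorphisms of $U_q(\mathfrak{sl}_2)$ were found by Alev and Chamarie \cite{AC}; see also \cite{LY}. For finite-dimensional simple $\g$, Yakimov \cite{Yak} determined the automorphisms of the positive part $U_q^+(\g)$, and Wang \cite{Wa} recently studied the maps that automorphisms of $U_q(\g)$ induce on the Cartan part and on the centre. We know of no published determination of the automorphism group of a quantum affine algebra. There are three obstacles:
\begin{enumerate}
\item The braid group sends generators to elements of arbitrarily high degree, so one cannot hope to prove that automorphisms are graded.
\item The algebra has infinite Gelfand--Kirillov dimension, so it lies in no quantum torus of finite rank.
\item The centre is too small to impose useful equations on the images of the generators.
\end{enumerate}

In this paper we solve the problem for $\g=\mathfrak{sl}_{N+1}$ and $\g=\mathfrak{sp}_{2N}$, where $N\ge2$ and $q$ is generic. In the symplectic case the braid group is the group $\mathcal B_N$ of \cite{BFK}. Call an automorphism \emph{standard} if it is a product of braid operators $T_i^{\pm1}$, automorphisms of the affine Dynkin diagram, the Chevalley involution, and automorphisms that multiply each Chevalley generator by a unit. We first treat level zero.

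\begin{thm-nonum}[\ref{thm-loop}]
Every automorphism of the quantum loop algebra $U_q(L\g)$ is standard.
\end{thm-nonum}

We then show that the central extension adds nothing new, which gives the main result.

\begin{thm-nonum}[\ref{thm-main}]
Every automorphism of the quantum affine algebra $U_q(\gh)$ is standard.
\end{thm-nonum}

Thus every isomorphism from the Drinfeld realization to the Drinfeld--Jimbo realization is Beck's isomorphism followed by a standard automorphism.

Here is the idea of the proof. Let $c$ be the image, under an unknown automorphism, of the Casimir element of a root subalgebra $U_q(\mathfrak{sl}_2)$. The amount by which an element can move the spectrum of $c$ defines a valuation. In a realization by difference operators in many variables, this valuation is monomial. The invariance of $c$ under permutations of the variables then forces all but two variables at each node to have valuation zero. This is the key step (Theorem~\ref{thm-val}), and it leaves so few parameters that a descent by braid operators becomes possible.

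The use of valuations follows March\'e and Simon \cite{MS}, who determined the automorphisms of $\mathrm{SL}_2$ character varieties by identifying certain valuations with measured laminations. The descent is of the kind familiar from Markov cubic surfaces \cite{El}. Our parameters behave like Dehn--Thurston coordinates, in agreement with the relation between skein algebras and Coulomb branches \cite{AS}. We use no results on surfaces. We prove nothing here for the other affine types or for algebras with odd generators.

Section~\ref{sect-algebras} fixes notation for the two realizations and their symmetries. Section~\ref{sect-difference} collects the formulas for difference operators. In Section~\ref{sect-val} we compute the valuations. We carry out the descent in Section~\ref{sect-loop}, and treat the central extension in Section~\ref{sect-central}.

\section{Quantum affine algebras}\label{sect-algebras}

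\subsection{The Drinfeld--Jimbo realization}

All algebras and automorphisms are over a field $\kk$ containing $\mathbb C(q)$. Let $N\ge2$, and let $\g$ be $\mathfrak{sl}_{N+1}$ (type $A$) or $\mathfrak{sp}_{2N}$ (type $C$). Put $I=\{1,\dots,N\}$ and $\hat I=I\cup\{0\}$. For $i\in I$ we have $(\alpha_i,\alpha_i)=2d_i$, where $d_i=1$, except that $d_N=2$ in type $C$. Put $q_i=q^{(\alpha_i,\alpha_i)/2}$ for $i\in\hat I$, and let $(c_{ij})$ be the Cartan matrix. The root lattices are $Q$ and $\hat Q=Q\oplus\Z\delta$. The word \emph{weight} refers to the grading by $Q=\hat Q/\Z\delta$.

The algebra $U=U_q(\gh)$ is generated by $E_i,F_i$ and commuting invertible elements $K_i$, $i\in\hat I$, subject to the quantum Serre relations and
\[
K_iE_j=q^{(\alpha_i,\alpha_j)}E_jK_i,\qquad K_iF_j=q^{-(\alpha_i,\alpha_j)}F_jK_i,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
\]
The element $C=K_\delta$ is central, and $\Ub=U/(C-1)$ is the quantum loop algebra $U_q(L\g)$.

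Filter these algebras by giving $E_i,F_i$ degree $1$ and $K_i$ degree $0$. The associated graded algebra of $\Ub$ is
\begin{equation}\label{eq-gr}
G=U^-\otimes\kk[K_\mu:\mu\in Q]\otimes U^+,
\end{equation}
in which $U^-$ and $U^+$ commute. That of $U$ is $G[C^{\pm1}]$. Both are domains. Hence the units of $U$ and $\Ub$ are the nonzero scalar multiples of the elements $K_\mu$.

\subsection{Standard automorphisms}

We write $T_i$ for Lusztig's automorphism $T''_{i,1}$ \cite[Ch.~37]{Lu}, so that
\[
T_i(E_i)=-F_iK_i,\qquad T_i(F_i)=-K_i^{-1}E_i,\qquad T_i(K_\mu)=K_{s_i\mu}.
\]
The Chevalley involution $\Omega$ exchanges $E_i$ with $F_i$ and inverts $K_i$. An automorphism is \emph{monomial} if it multiplies each $E_i$ and each $F_i$ by a unit. We shall use three kinds of monomial automorphisms:
\begin{enumerate}
\item[(M1)] rescaling by a character of $\hat Q$;
\item[(M2)] $E_i\mapsto\varepsilon_iE_i$, $F_i\mapsto F_i$, $K_i\mapsto\varepsilon_iK_i$, where $\varepsilon_i=\pm1$;
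\item[(M3)] $y\mapsto q^{f(\beta)}K_{\lambda\beta}\,y$ for $y$ of weight $\beta$. Here $\lambda\colon Q\to Q$ is self-adjoint, and $f\colon Q\to\Z$ satisfies $f(\beta)+f(\beta')-f(\beta+\beta')=(\lambda\beta,\beta')$.
\end{enumerate}

\begin{dfn}
An automorphism of $U$ is \emph{standard} if it lies in the group generated by the $T_i$, the automorphisms of the affine Dynkin diagram, $\Omega$, and the monomial automorphisms. An automorphism of $\Ub$ is \emph{standard} if it is induced by a standard automorphism of $U$.
\end{dfn}

\subsection{Loop-like generators}

The translations $T_{\omega_i}$, $i\in I$, are commuting standard automorphisms. By \cite{Be,Da}, the elements
\[
x^+_{i,k}=(-1)^{ik}T_{\omega_i}^{-k}(E_i),\qquad x^-_{i,k}=(-1)^{ik}T_{\omega_i}^{k}(F_i)\qquad(i\in I,\ k\in\Z)
\]
are the current generators of the Drinfeld realization. Put $x_i^\pm(z)=\sum_kx^\pm_{i,k}z^{-k}$. In $\Ub$ the relations include
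\begin{gather}
(z-q^{\pm(\alpha_i,\alpha_j)}w)\,x_i^\pm(z)x_j^\pm(w)=(q^{\pm(\alpha_i,\alpha_j)}z-w)\,x_j^\pm(w)x_i^\pm(z),\label{eq-xx}\\
[x^+_{i,k},x^-_{j,r}]=\delta_{ij}\frac{\psi^+_{i,k+r}-\psi^-_{i,k+r}}{q_i-q_i^{-1}},\qquad
[h_{i,k},x^\pm_{j,r}]=\pm\frac{[kc_{ij}]_{q_i}}{k}\,x^\pm_{j,r+k},\label{eq-pm}
\end{gather}
where $\psi_i^\pm(z)=\sum_k\psi^\pm_{i,k}z^{-k}=K_i^{\pm1}\exp\big(\pm(q_i-q_i^{-1})\sum_{k>0}h_{i,\pm k}z^{\mp k}\big)$.

Let $H=\kk[K_i^{\pm1},h_{i,k}]\subset\Ub$. It is a polynomial ring over $\kk[K_1^{\pm1},\dots,K_N^{\pm1}]$. The translation $T_{\omega_i}$ fixes $H$ pointwise and fixes $x^\pm_{j,k}$ for $j\ne i$. By \cite[37.2.4]{Lu}, $\Omega$ sends $x^\pm_{i,k}$ to a multiple of $x^\mp_{i,-k}$. The automorphisms (M1) and (M2) rescale each $x^\pm_{i,k}$, and a symmetry of the finite diagram permutes these elements up to sign.

Since the matrices $([kc_{ij}]_{q_i})_{i,j\in I}$ are invertible for $k\neq0$, there are unique linear combinations $p_{i,k}$ of $h_{1,k},\dots,h_{N,k}$ such that
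\begin{equation}\label{eq-p}
[p_{i,k},x^\pm_{j,r}]=\pm\delta_{ij}(q_i^k-q_i^{-k})\,x^\pm_{j,r+k}.
\end{equation}
We write $p_i=p_{i,1}$.

\begin{lem}\label{lem-Tp}
For $i\ne j$ in $I$, we have $T_i(p_j)=p_j$ and
\[
T_i(p_i)=p_i+(q_i-q_i^{-1})K_i^{-1}\big(q_i^{-1}x^-_{i,1}x^+_{i,0}-q_i\,x^+_{i,0}x^-_{i,1}\big).
\]
\end{lem}

\begin{proof}
The linear combination defining $p_j$ commutes with $E_i,F_i,K_i$ already in $U$. On integrable modules, $T_i$ is conjugation by an operator built from these three elements, and such modules separate $U$ \cite[3.5.4]{Lu}. Hence $T_i(p_j)=p_j$.

In the braid group, $T_i^{-1}T_{\omega_i}T_i^{-1}$ is the product of $T_{\omega_i}^{-1}$ and some $T_{\omega_j}$ with $j\ne i$ \cite{Be}. Applying this to $E_i$ gives $T_i(x^+_{i,1})=-K_i^{-1}x^-_{i,1}$ in $\Ub$. Now $K_ih_{i,1}=[x^+_{i,1},x^-_{i,0}]=[x^+_{i,0},x^-_{i,1}]$. The first equality gives
\[
T_i(h_{i,1})=K_i^{-1}\big(q_i^{-2}x^-_{i,1}x^+_{i,0}-q_i^2x^+_{i,0}x^-_{i,1}\big),
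\]
and the second then gives
\[
T_i(h_{i,1})-h_{i,1}=[2]_{q_i}K_i^{-1}\big(q_i^{-1}x^-_{i,1}x^+_{i,0}-q_ix^+_{i,0}x^-_{i,1}\big).
\]
Finally, $(q_i-q_i^{-1})h_{i,1}-[2]_{q_i}p_i$ is a combination of the $p_j$ with $j\ne i$.
\end{proof}

Let $U^>$ and $U^<$ be generated by the $x^+_{i,k}$ and by the $x^-_{i,k}$. The triangular decomposition gives a direct sum of $H$-bimodules
\[
\Ub=\bigoplus_{\mu,\nu\in Q_+}B_{\mu,\nu},\qquad B_{\mu,\nu}=H\otimes U^<_{-\nu}\otimes U^>_\mu .
\]
By \cite{NT}, the shuffle homomorphisms $x^\pm_{i,k}\mapsto z_{i,1}^k$ are injective on $U^>$ and on $U^<$. They embed $B_{\mu,\nu}$, as a left $H$-module, into $H\otimes\kk(z,z')$, where there are $\mu_i$ variables $z_{i,r}$ and $\nu_i$ variables $z'_{i,r}$ for each $i$. Under this embedding,
\begin{equation}\label{eq-ad}
[p_{i,k},\,\cdot\,]\quad\text{is multiplication by}\quad(q_i^k-q_i^{-k})\Big(\sum_rz_{i,r}^k-\sum_r(z'_{i,r})^k\Big).
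\end{equation}
In particular, \emph{the centralizer of $p_1,\dots,p_N$ in $\Ub$ is $H$}.

\section{Formulas with difference operators}\label{sect-difference}

\subsection{The homomorphisms \texorpdfstring{$\Phi_n$}{Phi n}}

Fix an even integer $n\ge4$. Attach to each node $i\in I$ the indices $a=(i,r)$, $1\le r\le n$; we write $a\in i$. Let $\cP$ be the Laurent polynomial ring in variables $w_a$, with the elements $\prod_{a\in i}w_a^{1/2}$ adjoined. Let $\cF$ be its field of fractions. For $a\in i$, let $D_a$ be the shift $w_a^{1/2}\mapsto q_iw_a^{1/2}$. Put
\[
\cT=\bigoplus_{m\in\Z^{nN}}\cP D^m\ \subset\ \cA=\bigoplus_{m\in\Z^{nN}}\cF D^m\ \subset\ \cK,
\]
where $\cK$ is the skew field of fractions of the simple quantum torus $\cT$. For $y\in\cA$, we denote by $y_m$ its term in $\cF D^m$. The \emph{support} of $y$ is the set of \emph{shifts} $m$ with $y_m\ne0$. We put $\tm_a=d_im_a$ for $a\in i$, so that $D^mw_a=q^{2\tm_a}w_aD^m$. The group $S=(\mathfrak S_n)^N$ acts by permuting the indices at each node.

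Add a \emph{frozen} node $0$ and, in type $A$, a frozen node $N+1$. A frozen node has $n$ indices $b$, with $w_b=1$ and $\tm_b=0$. Draw arrows $i-1\to i$ for $i\in I$, and $N+1\to N$ in type $A$. For $i\in I$, let $Z_i$ be the list of the $2n$ elements $w_b$ with $b\in i\pm1$. The exception is $i=N$ in type $C$, where $Z_N$ lists the $2n$ elements $q^{\pm1}w_b$ with $b\in N-1$. Let $Z_i^+$ be the part of $Z_i$ coming from nodes $j\to i$, and let $Z_i^-$ be the rest. Define
\[
\psi_i(z)=\frac{\prod_{a\in i}w_a}{\prod_{\zeta\in Z_i}\zeta^{1/2}}\cdot
\frac{\prod_{\zeta\in Z_i}(1-\zeta/z)}{\prod_{a\in i}(1-q_iw_a/z)(1-q_i^{-1}w_a/z)} .
\]

\begin{prop}[{\cite{GKLO}, \cite[Thm.~7.1]{FT}}]
There is a homomorphism $\Phi_n\colon\Ub\to\cA$ that sends $\psi_i^\pm(z)$ to the expansion of $\psi_i(z)$ in $z^{\mp1}$, and satisfies
\begin{equation}\label{eq-X}
\Phi_n(x^\pm_{i,k})=\sum_{a\in i}(q_i^{\mp1}w_a)^kX_a^\pm,\qquad
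X_a^\pm=e_a^\pm\,\frac{\prod_{\zeta\in Z_i^\pm}(q_i^{\mp1}w_a-\zeta)}{\prod_{b\in i,\,b\ne a}(w_a-w_b)}\,D_a^{\mp1}.
\end{equation}
Here the $e_a^\pm$ are units of $\cP$, and $\pi(X_a^\pm)=X^\pm_{\pi a}$ for $\pi\in S$.
\end{prop}

This is the unshifted case of the cited result; the formulas are also reproduced in \cite[\S2]{Ts}. Our $w_{(i,r)}$ is their $q_i\mathsf w_{i,r}$, their parameters $\mathsf z_s$ are set to $q^{-1}$, and $x_i^+(z)$, $\psi_i^\pm(z)$ are rescaled by a common constant so that $\psi^+_{i,0}\psi^-_{i,0}=1$.

Put $R=\Phi_n(\Ub)\subset\cA^S$. By \eqref{eq-p}, $\Phi_n(p_{i,k})-\sum_{a\in i}w_a^k$ commutes with all $D_a$, so it is a constant. Hence $R$ contains all $S$-invariant Laurent polynomials in the $w_a$, which we call \emph{symmetric polynomials}. The operators in $R$ preserve $\cP^S$, because an $S$-invariant function cannot have a simple pole along $w_a=w_b$.

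The first relation in \eqref{eq-pm} says that
\begin{equation}\label{eq-res}
[X_a^+,X_b^-]=0\quad(a\ne b),\qquad (q_i-q_i^{-1})X_a^\pm X_a^\mp=\pm\Res_{z=q_i^{\mp1}w_a}\psi_i(z)\frac{dz}z\quad(a\in i).
\end{equation}
These relations, with the rule for moving $X_a^\pm$ past $\cF$, present $\cA$. Inverting all variables turns $\psi_i(z)$ into $\psi_i(z^{-1})$. Therefore $\cA$ has an involutive automorphism $\iota$, commuting with $S$, given by
\[
\iota(w_a^{1/2})=w_a^{-1/2},\qquad\iota(X_a^\pm)=X_a^\mp .
\]

\begin{lem}\label{lem-sep}
Let $0\ne y\in\Ub$. For all large $n$ we have $\Phi_n(y)\ne0$. If $y\notin H$, then for all large $n$ the support of $\Phi_n(y)$ contains a shift that is not constant on some node.
\end{lem}

\begin{proof}
Take a nonzero component of $y$ in $B_{\mu,\nu}$ with $\mu+\nu$ of maximal height. Let $m$ have, at each node $i$, exactly $\mu_i$ entries $-1$ and $\nu_i$ entries $1$, and all other entries $0$. Only the chosen component contributes to $\Phi_n(y)_m$. By the shuffle formula for $\Phi_n$ \cite[\S2]{Ts}, the coefficient is a nonzero factor times the image of this component in $H\otimes\kk(z,z')$, evaluated as follows. One applies $\Phi_n$ to $H$, and substitutes $q_i^{\mp1}w_a$, for the indices with $m_a=\mp1$, for $z$ and $z'$.

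Only finitely many generators $K_i,p_{i,k}$ of $H$ occur. For large $n$, their images are algebraically independent over the field generated by the $w_a$ with $m_a\ne0$. So the coefficient is nonzero.
\end{proof}

\subsection{Extreme terms}

For $a\in i$ and $b\in j$ with $j\to i$, put $\nu_{ab}(m)=\max(0,\tm_b-\tm_a)$. For an unordered pair of distinct indices at a node $i\in I$, put $\nu_{ab}(m)=-|m_a-m_b|$. The next lemma gives the familiar shape of a monopole operator \cite{BFN}. The argument about poles is that of the residue construction \cite{GKV}.

\begin{lem}\label{lem-extreme}
Suppose that the support of $y\in R$ lies in $\conv(Sm)$. Then $y_m=pBD^m$, where $p\in\cP$ and $B$ is a product over the above pairs. The pair $(a,b)$ contributes $|\nu_{ab}(m)|$ binomials $w_a-q^rw_b$ to $B$, in the numerator if $\nu_{ab}(m)>0$ and in the denominator if $\nu_{ab}(m)<0$.
\end{lem}

\begin{proof}
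The term $y_m$ is a sum of products of operators $X^\pm$ and elements of $\cP$. In each product, the coefficients are evaluated along a lattice path from $w$ to $q^{2\tm}w$.

Let $a\in i$, $b\in j$ and $j\to i$. Suppose that $w_a=q^rw_b$, with $r$ odd and $0<r<2(\tm_b-\tm_a)$. Along the path, the exponent of $q$ in $w_a/w_b$ passes from positive to negative. The step at which this happens is $X_a^+$ or $X_b^-$. By \eqref{eq-X} its coefficient vanishes, and it vanishes to order $n$ if $j$ is frozen. No coefficient has a pole along this divisor. This gives the numerator.

Poles occur only along divisors $w_a=q_i^{2r}w_b$ with $a,b\in i$. Fix such a divisor. Let $m'$ be obtained from $m$ by replacing $(m_a,m_b)$ with $(m_b-r,m_a+r)$. For $m''\ne m,m'$, there is a symmetric polynomial $h$ such that $D^m(h)-D^{m''}(h)$ does not vanish on the divisor. For $m''=m'\ne m$, the choice $h=\sum_{a'\in i}w_{a'}$ gives a simple zero.

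Replace $y$ successively by $yh-D^{m''}(h)y$, for all $m''\ne m$ in its support. The result is $y_m$ times the product of these differences, and it still maps $\cP^S$ into $\cP$. So the pole of $y_m$ is at most simple, and it is absent unless $m'\ne m$ lies in the support. In that case $m'_a$ lies between $m_a$ and $m_b$, which leaves $|m_a-m_b|$ values of $r$.
\end{proof}

\section{Valuations}\label{sect-val}

\subsection{Valuations on quantum tori}

We use the sign convention of a degree. A \emph{valuation} on a domain is a real function $u$ on its nonzero elements that vanishes on $\kk^\times$ and satisfies
\[
u(xy)=u(x)+u(y),\qquad u(x+y)\le\max(u(x),u(y)).
\]
We put $u(0)=-\infty$. A valuation on an Ore domain extends uniquely to its skew field. A valuation on a quantum torus, or on its skew field, is \emph{monomial} if its value on a Laurent polynomial is the largest of its values on the monomials that occur.

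An \emph{order} is a total order, compatible with multiplication, on the group of monomials modulo scalars. It defines a multiplicative leading term on the skew field. It \emph{refines} $u$ if $u(Y)>0$ implies $Y>1$. For earlier work on valuations of quantum skew fields, see \cite{Ar}.

\begin{lem}\label{lem-torus}
\begin{enumerate}
\item A valuation on a quantum torus that vanishes on its centre is monomial.
\item Let $\cD\subset\cK$ be a division subalgebra such that $\cK$ is a finite-dimensional left $\cD$-space. Every valuation $u$ on $\cD$ extends to a monomial valuation on $\cK$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Sending monomials to their leading forms defines a homomorphism from the torus to its associated graded algebra. It is injective on the centre. Every nonzero ideal of a quantum torus meets the centre, so it is injective. This is the assertion.

(2) Let $\widehat\cD$ be the completion for $|d|=2^{u(d)}$. Let $V$ be a simple quotient of the $(\widehat\cD,\cT)$-bimodule $\widehat\cD\otimes_\cD\cK$. By finite dimensionality, all sub-bimodules are $\cK$-stable. So the image $\xi$ of $1\otimes1$ in $V$ is nonzero. All ultrametric $\widehat\cD$-norms on $V$ are equivalent. A nonzero seminorm for which all monomials are bounded is a norm, since its kernel is a sub-bimodule.

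We construct a norm for which every monomial is a similarity, that is, multiplies the norm by a constant. We treat the generators of $\cT$ one at a time. Let $Y$ be the next generator, and let $\rho>0$ be its spectral radius on $V$. For $\rho'>\rho$, consider the norm $\max_{k\ge0}(\rho')^{-k}\|vY^k\|$. Scale it so that its maximum on a fixed basis is $1$, and take a pointwise ultralimit as $\rho'\to\rho$. This gives a norm $\|\cdot\|'$ for which $Y$ has operator norm at most $\rho$. Next take
\[
\|v\|''=\lim_{k\to\infty}\rho^{-k}\|vY^k\|'.
\]
This is nonzero, because $Y^k$ has operator norm at least $\rho^k$, and $Y$ is a similarity for it. Monomials commute up to scalars, so none of these operations increases the operator norm of a monomial. Hence both limits are norms, and the earlier generators remain similarities.

The similarity ratios define a monomial valuation $\tilde u$ on $\cT$. Consider $\operatorname{gr}V$ as a module over $\cT$, graded by $\tilde u$. The homogeneous elements of $\cT$ form an Ore set, so the torsion with respect to them is a sub-bimodule. It is finitely generated over $\operatorname{gr}\widehat\cD$, so its annihilator in $\cT$ is a nonzero two-sided ideal. Since $\cT$ is simple, the torsion is zero. Thus $\|vx\|=2^{\tilde u(x)}\|v\|$ for all $x\in\cT$.

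Finally, write $d\in\cD$ as $xy^{-1}$ with $x,y\in\cT$. Then $d\xi y=\xi x$, so $u(d)=\tilde u(x)-\tilde u(y)$.
\end{proof}

\subsection{Casimir elements}

Put $c_1=(q-q^{-1})^2F_1E_1+qK_1+q^{-1}K_1^{-1}$. A \emph{Casimir element} is the image $c$ of $c_1$ under any automorphism of $\Ub$. Given $c$, define commuting operators on $\Ub$ by
\[
\Theta_0y=cy-yc,\qquad\Theta_jy=c^2y-(q^j+q^{-j})cyc+yc^2+(q^j-q^{-j})^2y\quad(j>0).
\]

Every $y$ is killed by $\Theta_0\Theta_1\cdots\Theta_s$ for some $s$. It suffices to check this for $c_1$ on integrable $U$-modules. There $c_1$ acts by $q^{r+1}+q^{-r-1}$ on the $U_q(\mathfrak{sl}_2)$-isotypic component of highest weight $r$. So $\Theta_j$ kills the operators that change $r$ by $\pm j$. By the Serre relations, $E_i$ and $F_iK_i$ generate finite-dimensional adjoint modules for $i\ne1$. Hence each generator of $U$ changes $r$ by a bounded amount.

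\begin{dfn}
For $0\ne y\in\Ub$, let $u_c(y)$ be the least $s\ge0$ such that $\Theta_0\cdots\Theta_sy=0$. Define $u_{c,n}$ on $R=\Phi_n(\Ub)$ by the same rule.
\end{dfn}

Clearly $u_{c,n}(\Phi_ny)\le u_c(y)$. By Lemma~\ref{lem-sep}, equality holds for each fixed $y$ when $n$ is large. Let $\sigma\in S$ exchange $(i,1)$ with $(i,n)$ for every $i$, and fix all other indices.

\begin{thm}\label{thm-val}
Let $c$ be a Casimir element. For all large even $n$, the function $u_{c,n}$ is the restriction of a monomial valuation $u$ on $\cK$ such that
\begin{gather}
u(w_{(i,1)})=-u(w_{(i,n)})\ge0,\qquad u(w_{(i,r)})=0\quad(1<r<n),\label{eq-two}\\
u(X^\pm_{\sigma a})=u(X_a^\mp)\quad\text{for all }a.\label{eq-sym}
\end{gather}
\end{thm}

\begin{proof}
We write $c$ also for $\Phi_n(c)$. The proof has five steps.

\medskip\noindent\emph{Step 1. The function $u_{c,n}$ is a valuation on $R$.}
Let $t\in\Z^{nN}$ have sum zero at each node. Let $v$ be the monomial valuation that vanishes on $\cF^\times$ and has $v(D^m)=\langle t,m\rangle$. Supports of elements of $R$ are $S$-stable, so $v\ge0$ on $R\setminus0$.

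Modulo $H$, the element $c$ is a nonzero multiple of a product $FE$. Here $E,F\notin H$, since neither commutes with all units. By Lemma~\ref{lem-sep}, for large $n$ we can choose $t$ so that $v(\Phi_nE)>0$. Then $v(c)>0$.

The completion of $\cK$ for $v$ therefore contains an element $\lambda$ with $c=\lambda+\lambda^{-1}$ and $v(\lambda)>0$. Let $\mathsf L$ and $\mathsf R$ be left and right multiplication by $\lambda$. Then
\[
\Theta_0\cdots\Theta_s=\prod_{|j|\le s}(\mathsf L-q^j\mathsf R)(1-q^{-j}\mathsf L^{-1}\mathsf R^{-1}).
\]
The factors $1-q^{-j}\mathsf L^{-1}\mathsf R^{-1}$ preserve $v$, so they are injective. Hence each $y\in R$ is a finite sum of elements $y^{(j)}$ of the completion with $\lambda y^{(j)}=q^jy^{(j)}\lambda$, and $u_{c,n}(y)=\max\{|j|:y^{(j)}\ne0\}$.

Suppose that $y^{(j)}\ne0$ but $y^{(-j)}=0$. Applying the $\Theta_k$ with $k\ne|j|$ and $k\le u_{c,n}(y)$, we obtain $0\ne y'\in R$ with $\lambda y'=q^jy'\lambda$. Then $y'\lambda^{-1}$ is a linear combination of $cy'$ and $y'c$. By induction $y'\lambda^{-k}\in R$ for all $k\geq 0$, which contradicts $v\ge0$. Thus $u_{c,n}(y)=\max\{j:y^{(j)}\ne0\}$, and this is a valuation.

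\medskip\noindent\emph{Step 2. It extends to a monomial valuation $u$.}
The algebra $R$ is finitely generated. Products of $k$ generators have shifts of size $O(k)$, and their coefficients have a common denominator and numerators of degree $O(k^2)$. So $R$ is a domain of polynomial growth, and hence an Ore domain. Let $\cD\subset\cK$ be its skew field.

Since $\cD$ contains the symmetric polynomials, $\cD\cF$ is a finite-dimensional left $\cD$-space. Symmetric polynomials separate shifts, so \eqref{eq-X} gives $D_a^{\pm1}\in R\cF$. Thus $\cD\cF$ is a right $\cA$-module. By finite dimensionality it is a right $\cK$-module, so it equals $\cK$. Now apply Lemma~\ref{lem-torus}(2).

\medskip\noindent\emph{Step 3. The leading monomials of $c$.}
For monomials, write $YY'=q^{\Lambda(Y,Y')}Y'Y$. The form $\Lambda$ is nondegenerate. Fix an order, and let $P'$ and $Y$ be the leading monomials of $c$ and of $0\ne y\in R$. Suppose that $P'>1$. Then $\Theta_jy$ has leading monomial $(P')^2Y$, or $P'Y$ if $j=0$, unless $\Lambda(P',Y)=\pm j$. Consequently
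\begin{equation}\label{eq-bound}
|\Lambda(P',Y)|\le u(y)\qquad\text{whenever }P'>1.
\end{equation}

Now let the order refine $u$, and take $y$ with $s=u(y)>0$. Such a $y$ exists, because $c\notin\cF$ does not commute with all symmetric polynomials. We have $u(c)=0$ and $u(\Theta_sy)<s$. If $P'<1$, then $\Theta_sy$ has leading monomial $Y$, which is impossible. If $P'=1$, the leading coefficient $\gamma$ of $c$ must satisfy $\gamma^2=q^s+q^{-s}+2$. Using $y^2$, it satisfies the same equation with $2s$, which is also impossible. So $P'>1$, and $\Lambda(P',Y)=\pm u(Y)$ for all nonzero $y\in R$.

The leading monomials of $R$ form a semigroup, so the sign can be chosen independently of $y$. They generate a subgroup of finite index, because $\dim_\cD\cK<\infty$. Hence $\Lambda(P',\cdot)=\pm u$ on all monomials. Thus there is a unique monomial $P$ with
\begin{equation}\label{eq-P}
\Lambda(P,\cdot)=u,
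\end{equation}
and for every order refining $u$, the leading monomial of $c$ is the larger of $P$ and $P^{-1}$. Both cases occur, since the order can be reversed on the kernel of $u$.

Let $m$ be the shift of $P$, and put $l_a=u(w_a)$. Then $l=2\tm$ by \eqref{eq-P}, and $m\ne0$ since $u$ is positive on some symmetric polynomial. We may refine $u$ first by any generic linear function of the shift, and then by any order on the monomials of $\cP$. This shows:
\begin{equation}\label{eq-face}
\begin{gathered}
\text{every shift $m'$ with $u(c_{m'})=0$ lies on the segment $[-m,m]$;}\\
\text{$c_{\pm m}$ has leading monomial $P^{\pm1}$ for every order refining $u$.}
\end{gathered}
\end{equation}

Let $m'$ be a vertex of the convex hull of the support of $c$. It is nonzero, since $\pm m$ lie in the support. Given a monomial $w^e$, choose an order for which $m'$ is the leading shift of $c$, and $w^e$ is the largest monomial in its $S$-orbit. Apply \eqref{eq-bound} to the orbit sum of $w^e$. This gives $\langle e,\tm'\rangle\le\max_{\pi\in S}\langle e,\pi\tm\rangle$ for all $e$. So the support of $c$ lies in $\conv(Sm)$.

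In particular $-m\in\conv(Sm)$, and comparison of lengths gives $-m\in Sm$. After composing $u$ with an element of $S$, we may assume that $m$ is weakly decreasing at each node. Then
\[
m_{(i,n+1-r)}=-m_{(i,r)}.
\]

\medskip\noindent\emph{Step 4. Proof of \eqref{eq-two}.}
Write $c_m=pBD^m$ as in Lemma~\ref{lem-extreme}. For a real vector $l'$, let $u_{l'}$ be the monomial valuation on $\cF$ with $u_{l'}(w_a)=l'_a$, and put $\wid_{l'}=u_{l'}+u_{-l'}$. This function is nonnegative on $\cP\setminus0$, and its value on $w_a-q^rw_b$ is $|l'_a-l'_b|$.

Group the indices at each node, frozen nodes included, into \emph{couples} $\{(i,r),(i,n+1-r)\}$. The \emph{size} of a couple is the common value of $|\tm_a|$ on it. Call the couple with $r=1$ \emph{outer}, and the others \emph{inner}. Let $\pi$ be either the identity, or the permutation that exchanges the two indices of every inner couple. Since $c$ is $S$-invariant,
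\begin{equation}\label{eq-width}
u(c_{\pi m})+u(c_{-\pi m})=\wid_{\pi l}(p)+\wid_{\pi l}(B).
\end{equation}

To compute the last term, put
\[
k(i,j)=\sum_{a\in i,\ b\in j}|\tm_a-\tm_b|\,|\tm_{\pi a}-\tm_{\pi b}|.
\]
Reversing the indices at all nodes changes the signs of both $\tm$ and $\pi\tm$. So in the sum over an arrow, we may replace $\nu_{ab}(m)$ by $\frac12|\tm_a-\tm_b|$. Each node $i\in I$ lies on exactly $2/d_i$ arrows, and $k(j,j)=0$ for frozen $j$. Therefore
\begin{equation}\label{eq-edges}
\wid_{\pi l}(B)=\sum_{j\to i}k(i,j)-\sum_{i\in I}\frac{k(i,i)}{d_i}=-\frac12\sum_{j\to i}\big(k(i,i)-2k(i,j)+k(j,j)\big).
\end{equation}

Two couples of sizes $x$ and $y$ contribute $4x^2+4y^2$ to $k$ if $\pi$ treats them alike. Otherwise they contribute $4|x^2-y^2|=4x^2+4y^2-8\min(x,y)^2$. All nodes have the same number of couples, so the terms $4x^2+4y^2$ cancel in each summand of \eqref{eq-edges}. For $\pi=1$ we get
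\begin{equation}\label{eq-zero}
\wid_l(B)=0.
\end{equation}
For the other choice of $\pi$, let $f_i(s)$ and $g_i(s)$ be the numbers of outer and of inner couples of size greater than $s$ at the node $i$. We get
\[
\wid_{\pi l}(B)=16\sum_{j\to i}\int_0^\infty\big(f_i(s)-f_j(s)\big)\big(g_i(s)-g_j(s)\big)\,s\,ds.
\]
Here $f_i(s)\in\{0,1\}$, and $f_i(s)=0$ implies $g_i(s)=0$. So every integrand is nonnegative.

By \eqref{eq-width}, $u(c_{\pi m})+u(c_{-\pi m})\ge0$. Both terms are at most $u(c)=0$, so both vanish. By \eqref{eq-face}, $\pi m=\pm m$. The permutation $\pi$ fixes the outer entries, which are not all zero. Hence $\pi m=m$, and all inner entries vanish. This proves \eqref{eq-two}.

\medskip\noindent\emph{Step 5. Proof of \eqref{eq-sym}.}
By \eqref{eq-width} and \eqref{eq-zero}, $\wid_l(p)=0$, so $p$ is homogeneous for $u$. Each binomial in $B$ has $l_a\ne l_b$, so $B$ has the same leading monomial for all orders refining $u$. By \eqref{eq-face}, so does $p$. Hence $p$ is a monomial.

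Let $\cG\subset\cA^\times$ be the group generated by the scalars, the monomials of $\cT$, and the binomials $w_a-q^rw_b$ for the pairs in Lemma~\ref{lem-extreme}. The \emph{type} of an element of $\cG$ records the total exponent of the binomials of each pair, where all frozen indices are identified. The type is a homomorphism. The elements $c_m$, $c_{-m}=\sigma(c_m)$ and $X_a^\pm$ all have type $\nu(m')$, where $m'$ is their shift.

For $Y\in\cG$ of shift $m'$, we have
\[
\operatorname{type}(\iota Y)-\operatorname{type}(Y)=\nu(-m')-\nu(m').
\]
Indeed, both sides are homomorphisms, and they agree on $\cG\cap\cF$ and on the $X_a^+$. It follows that $\rho=\iota(c_m)c_{-m}^{-1}\in\cF$ has type zero. So $\rho$ has the same leading monomial $w^e$ for every order.

Put $\kappa=\iota\sigma$. Then $\kappa(c_{-m})=\rho\,c_{-m}$ and $\kappa(c_m)=\sigma(\rho)c_m$. Since $\kappa^2=1$, we have $\kappa(\rho)\rho=1$, so $\sigma e=e$. Put $\Gamma=c_mc_{-m}^{-1}$. Both $\Gamma$ and $\kappa(\Gamma)$ then have leading monomial $P^2$ for every order refining $u$.

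Let $Y\in\cG$. By \eqref{eq-P}, for all these orders the element $\Gamma Y\Gamma^{-1}Y^{-1}\in\cF$ has leading term $q^{2u(Y)}$, and its image under $\kappa$ has leading term $q^{2u(\kappa Y)}$. By \eqref{eq-two}, $\kappa$ permutes the orders on the monomials of $\cP$ that refine $u$. Hence $u(\kappa Y)=u(Y)$. Taking $Y=X_a^\mp$ gives \eqref{eq-sym}.
\end{proof}

\section{Automorphisms of the quantum loop algebra}\label{sect-loop}

\begin{thm}\label{thm-loop}
Every automorphism of $\Ub$ is standard.
\end{thm}

We first construct a function that measures the distance from $H$, and lower it with braid operators until the automorphism preserves $H$. We then determine the automorphisms that preserve $H$.

\subsection{The descent}

Let $\cV$ be the set of real functions on $\Ub\setminus0$ that are pointwise limits of sequences of positive multiples of functions $u_c$. Since $u_c\circ\varphi=u_{\varphi^{-1}(c)}$, this set is stable under all automorphisms $\varphi$. For $u\in\cV$, put $M_j=u(p_j)$ for $j\in I$, and $M_0=0$. Put $M_{N+1}=0$ in type $A$, and $M_{N+1}=M_{N-1}$ in type $C$.

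\begin{lem}\label{lem-local}
Let $u\in\cV$ and $i\in I$. Suppose that $M:=M_i>M_{i-1}$, and put $\epsilon=\max(0,M_{i+1}-M)$. There is a real number $t$ such that:
\begin{enumerate}
\item $u(x^+_{i,k})=|t+kM|+\epsilon/2$ for all $k\in\Z$;
\item if $0<t<M$, then $u(T_ip_i)\le\max(M_{i-1},t,M-t)+\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
The hypotheses are open conditions, and $t$ is determined continuously by (1) for $k=0,1$. So the statement passes to limits, and it suffices to prove it for $u_{c,n}\circ\Phi_n$. Let $u$ be as in Theorem~\ref{thm-val}. Then $u(w_{(j,1)})=M_j$ and $u(\Phi_nK_j)=0$.

By \eqref{eq-res}, for $a\in i$ we have
\[
u(X_a^+X_a^-)=\sum_{\zeta\in Z_i}\max\big(0,u(\zeta/w_a)\big)-2\sum_{b\in i}\max\big(0,u(w_b/w_a)\big).
\]
Together with \eqref{eq-sym}, this gives the following values, for some $t$:
\[
\begin{array}{c|ccc}
a&(i,1)&(i,n)&\text{any other index}\\ \hline
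u(w_a)&M&-M&0\\
u(X_a^\pm)&\pm t+\epsilon/2&\mp t+\epsilon/2&\frac12(M_{i-1}+M_{i+1})-M
\end{array}
\]
The last entry is at most $\epsilon/2$, so (1) follows from \eqref{eq-X}.

Write $K=\Phi_n(K_i)$. By Lemma~\ref{lem-Tp}, $\Phi_n(T_ip_i)$ is a linear combination of $1$, the elements $K^{-1}w_bX_b^-X_a^+$ with $a\ne b$ in $i$, and the elements
\[
Y_a=w_a\big(1-(q_i-q_i^{-1})K^{-1}[X_a^+,X_a^-]\big),\qquad a\in i.
\]
If $0<t<M$, the table bounds the valuations of all of these by $\max(t,M-t)+\epsilon$, except that of $Y_a$ with $a=(i,1)$.

For this index there is a cancellation. Take $\zeta\in Z_i$ of largest valuation, and write
\[
K^{-1}\psi_i(z)=f(z)g(z),\qquad f(z)=\frac{1-\zeta/z}{(1-q_iw_a/z)(1-q_i^{-1}w_a/z)}.
\]
All zeros and poles of $g$ other than $z=0$ have valuation at most $M_{i-1}$. So $u(g(q_i^{\pm1}w_a)-1)\le M_{i-1}-M$. The residues $r_\pm$ of $f(z)\,dz/z$ at $q_i^{\pm1}w_a$ have valuation at most $\epsilon$, and $r_++r_-=f(\infty)-f(0)=1$. By \eqref{eq-res},
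\[
Y_a=w_a\sum_\pm r_\pm\big(1-g(q_i^{\pm1}w_a)\big).
\]
Hence $u(Y_a)\le M_{i-1}+\epsilon$, which proves (2).
\end{proof}

\begin{lem}\label{lem-infty}
There is $u_\infty\in\cV$ with values in $\Z_{\ge0}$ such that $u_\infty(y)=0$ if and only if $y\in H$.
\end{lem}

\begin{proof}
The root $\beta=\alpha_1+\dots+\alpha_N$ equals $w(\alpha_1)$ for some $w$ in the finite Weyl group. Put $c=T_w(c_1)$. Since $T_w(E_1)\in U^>_\beta$ and $T_w(F_1)\in U^<_{-\beta}$, the element $c$ has a nonzero component in $B_{\beta,\beta}$. By \eqref{eq-ad}, all the integers $M_j=u_c(p_j)$ are positive.

Consider only those $n$ that are large enough for Theorem~\ref{thm-val} to hold with $u(w_{(j,1)})=M_j$. Let $\tau=T_{\omega_1}\cdots T_{\omega_N}$. By \eqref{eq-X}, $\Phi_n(\tau^ky)_m$ is a nonzero scalar multiple of $w^{km}\Phi_n(y)_m$. So
\[
u_{c,n}(\Phi_n\tau^ky)=\max_m\Big(u\big(\Phi_n(y)_m\big)+k\sum_jM_j\big(m_{(j,1)}-m_{(j,n)}\big)\Big).
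\]

Let $u_\infty(y)$ be the maximum of $\sum_jM_j(m_{(j,1)}-m_{(j,n)})$ over all such $n$ and all $m$ in the support of $\Phi_n(y)$. It exists, because the entries of these shifts are bounded independently of $n$. The displayed formula gives $u_c(\tau^ky)\le u_c(y)+ku_\infty(y)$. One pair $(n,m)$ attaining the maximum gives $u_c(\tau^ky)\ge ku_\infty(y)-O(1)$. Hence $u_\infty=\lim_kk^{-1}u_c\circ\tau^k$ lies in $\cV$.

Clearly $u_\infty$ vanishes on $H$. It is positive outside $H$, by Lemma~\ref{lem-sep} and the $S$-stability of supports.
\end{proof}

\begin{lem}\label{lem-descent}
For every automorphism $\varphi$ of $\Ub$, there is an element $T$ of the group generated by the $T_i$ and $T_{\omega_i}$ such that $\varphi T(H)=H$.
\end{lem}

\begin{proof}
Replace $\varphi$ by an element $\varphi T$ for which the integer $\sum_ju_\infty(\varphi p_j)$ is minimal. Put $u=u_\infty\circ\varphi\in\cV$.

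Suppose that $M=\max_jM_j>0$, and let $i$ be the least index with $M_i=M$. Lemma~\ref{lem-local} applies with $\epsilon=0$. The element $\varphi(x^+_{i,k})$ does not commute with all units, so it is not in $H$. Thus $|t+kM|>0$ for all $k$. Replacing $\varphi$ by $\varphi T_{\omega_i}^{-k}$ changes $t$ to $t+kM$ and keeps all $M_j$. So we may assume that $0<t<M$. Then $u(T_ip_i)<M$, while $T_ip_j=p_j$ for $j\ne i$. Hence $\varphi T_i$ contradicts minimality.

Therefore $\varphi(p_j)\in H$ for all $j$. The centralizer of these elements is $\varphi(H)$, so $\varphi(H)\supset H$. Being commutative, $\varphi(H)$ then centralizes all $p_j$. So $\varphi(H)=H$.
\end{proof}

\subsection{The stabilizer of \texorpdfstring{$H$}{H}}

\begin{lem}\label{lem-stab}
An automorphism $\varphi$ of $\Ub$ with $\varphi(H)=H$ is standard.
\end{lem}

\begin{proof}
Put $V_i^\pm=\sum_kHx^\pm_{i,k}$. We claim that $y$ lies in $H\oplus\bigoplus_{i,\pm}V_i^\pm$ if and only if, for all $h,h'\in H$, the elements $yh^r(h')^s$, $r,s\ge0$, are left linearly dependent over $H$. By \eqref{eq-ad}, right multiplication by $h$ on $B_{\mu,\nu}$ is multiplication by a Laurent polynomial in $z,z'$ over $H$. If there is at most one variable, any two such polynomials are algebraically dependent over $H$. If there are at least two variables, then two of the $p_{j,k}$ with $k=1,2$ give algebraically independent polynomials. This proves the claim.

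Hence $\varphi$ preserves this subspace. It also permutes the joint eigenspaces for conjugation by units. So it permutes the $V_i^\pm$, and takes opposite pairs to opposite pairs.

Left and right multiplications by $H$ generate the ring $H[z^{\pm1}]$ of operators on $V_i^\pm$, where $zx^\pm_{i,k}=x^\pm_{i,k+1}$. The module $V_i^\pm$ is free of rank one over it. The isomorphisms of these rings induced by $\varphi$ preserve $H$, so they send $z$ to a unit of $H$ times $z^{\pm1}$. Thus
\[
\varphi(x^\pm_{i,k})=a_i^\pm(b_i^\pm)^k\,K_{\lambda_i^\pm+k\mu_i^\pm}\;x^{\pm\varepsilon_i}_{i',\,r_i^\pm+e_i^\pm k}.
\]
Here $i\mapsto i'$ is a permutation, $a_i^\pm,b_i^\pm\in\kk^\times$, $\lambda_i^\pm,\mu_i^\pm\in Q$, $r_i^\pm\in\Z$, and $\varepsilon_i,e_i^\pm$ are signs.

Two current generators at different nodes commute up to a scalar, except when the nodes are adjacent and the signs agree. So $i\mapsto i'$ preserves adjacency, and $\varepsilon_i$ is independent of $i$. Composing with $\Omega$ if necessary, we assume that $\varepsilon_i=1$.

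The condition $[\varphi x^+_{i,k},\varphi x^-_{j,r}]\in H$ gives
\begin{equation}\label{eq-lambda}
(\lambda_i^++k\mu_i^+,\alpha_{j'})+(\lambda_j^-+r\mu_j^-,\alpha_{i'})=0
\end{equation}
for all $i,j,k,r$. Hence $\mu_i^\pm=0$. The relation $x^\pm_{i,k+1}x^\pm_{i,k}=q_i^{\pm2}x^\pm_{i,k}x^\pm_{i,k+1}$ now gives $e_i^\pm=1$ and $q_{i'}=q_i$. Composing with a diagram automorphism and with translations, we assume that $i'=i$ and $r_i^+=0$.

Next, $\varphi(K_i)-\varphi(K_i)^{-1}$ is a nonzero multiple of $K_{\lambda_i^++\lambda_i^-}[x^+_{i,0},x^-_{i,r_i^-}]$. This forces $r_i^-=0$, $\lambda_i^-=-\lambda_i^+$ and $\varphi(K_i)=\pm K_i^{\pm1}$. The exponent is $1$, since $\varphi(x^+_{i,0})$ has weight $\alpha_i$. By \eqref{eq-lambda}, the map $\alpha_i\mapsto\lambda_i^+$ is self-adjoint.

After composing with automorphisms (M2) and (M3) that fix $C$, we may thus assume that $\varphi(K_i)=K_i$ and $\lambda_i^\pm=0$. Then \eqref{eq-pm} gives $a_i^+a_i^-=1$ and $b_i^+=b_i^-$, and \eqref{eq-xx} gives $b_i^+=b_j^+$ for adjacent nodes. So $\varphi$ is of the form (M1).
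\end{proof}

\subsubsection*{Proof of Theorem \ref{thm-loop}}
Combine Lemmas~\ref{lem-descent} and~\ref{lem-stab}. \qed

\section{The central extension}\label{sect-central}

We now come to the main result.

\begin{thm}\label{thm-main}
Let $\g=\mathfrak{sl}_{N+1}$ or $\mathfrak{sp}_{2N}$, with $N\ge2$. Every algebra automorphism of $U_q(\gh)$ is standard.
\end{thm}

It remains to treat automorphisms that are trivial modulo $C-1$. We degenerate such an automorphism to a unipotent automorphism of the graded algebra $G$ of \eqref{eq-gr}. So we first prove a rigidity statement for $G$, of the kind proved in \cite{Yak} for positive parts of finite type. In this section, a \emph{generator} is one of the elements $E_i,F_i$, $i\in\hat I$.

\begin{lem}\label{lem-unip}
Let $\chi$ be an automorphism of $G$ that fixes all $K_\mu$. Suppose that for each generator $x$, the element $\chi(x)-x$ has only terms of degree greater than $1$. Then $\chi$ is the identity.
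\end{lem}

\begin{proof}
Take a reduced word for a regular dominant translation in the affine Weyl group. Let $(i_1,\dots,i_L)$ consist of $r$ copies of it. This word is reduced, and each copy contains every letter.

Let $\cT_r$ be the quantum torus generated by the $K_\mu$ and by invertible elements $t_k,t'_k$ of weights $\alpha_{i_k},-\alpha_{i_k}$ and degree $1$. The relations are $t_lt_k=q^{(\alpha_{i_k},\alpha_{i_l})}t_kt_l$ for $k<l$, the same for the $t'_k$, and $[t_k,t'_l]=0$. Feigin's formulas
\[
E_i\mapsto\sum_{i_k=i}t_k,\qquad F_i\mapsto\sum_{i_k=i}t'_k
\]
define a graded homomorphism $\Psi_r\colon G\to\cT_r$. By \cite[Lemma~0.4 and Thm.~0.5]{Ber}, applied to $U^+$ and $U^-$, each nonzero element of $G$ has nonzero image for large $r$, and the Ore domain $\Psi_r(G)$ has the same skew field as $\cT_r$. We take $r$ large.

Fix a generator $x$. For $e=x$ or $e=\chi(x)$, put $Z_j(e)=\{y\in G:ey=q^jye\}$. In the skew field of $\cT_r$, every $\Psi_r(y)$ is a finite sum of eigenvectors $y^{(j)}$ for conjugation by $\Psi_r(e)$, with eigenvalues $q^j$. For $e=x$ this follows from the Serre relations, with a bound $|j|\le s$ independent of $r$. So $y$ is killed in $G$ by the product of the operators $y\mapsto xy-q^jyx$, $|j|\le s$. Applying $\chi$ gives the statement for $e=\chi(x)$.

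The functions $\max\{\pm j:y^{(j)}\ne0\}$ are valuations on $\Psi_r(G)$. Their extensions to the skew field vanish on its centre, so they are monomial by Lemma~\ref{lem-torus}(1). It follows that each $Z_j(e)$ is a graded subspace of $G$. Taking terms of lowest degree, we obtain
\[
\chi(Z_j(x))=Z_j(\chi x)\subset Z_j(x).
\]
The same argument applies to $\chi^{-1}$, so equality holds. Hence $\Psi_r(x)^{-1}\Psi_r(\chi x)$ commutes with all $\Psi_r(Z_j(x))$. These spaces generate the skew field, since for $e=x$ each $y^{(j)}$ times a power of $\Psi_r(x)$ lies in one of them. So this element is central.

Suppose that $\chi(x)\ne x$. For an order refining the degree, the leading monomial $K_\mu\prod_kt_k^{a_k}(t'_k)^{b_k}$ of this element is central and has positive degree. The number of its nonzero exponents is bounded independently of $r$. Put
\[
\xi_k=\mu+\sum_{l>k}a_l\alpha_{i_l}-\sum_{l\le k}a_l\alpha_{i_l}.
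\]
Commutation with $t_k$ says that $\xi_k=s_{i_k}\xi_{k-1}$. For large $r$, all $a_k$ vanish on some copy of the repeated word. There $\xi_k$ is fixed by every simple reflection. So all $\xi_k$ are equal, and all $a_k$ vanish. Likewise all $b_k$ vanish. This contradicts the positivity of the degree.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm-main}}
Let $\varphi$ be an automorphism of $U$. It preserves the group $\kk^\times C^\Z$ of central units, so $\varphi(C)=\gamma C^{\pm1}$. Every homomorphism $U\to\kk$ sends $C$ to $\pm1$, so $\gamma=\pm1$. Composing with an automorphism (M2), we assume that $\gamma=1$. Then $\varphi$ induces an automorphism of $\Ub$. By Theorem~\ref{thm-loop}, we may assume that it induces the identity. In particular $\varphi(K_i)\in K_iC^\Z$, and $\varphi$ preserves weights.

Choose a homogeneous basis $\{b\}$ of $G$ adapted to \eqref{eq-gr}, and regard it as a $\kk[C^{\pm1}]$-basis of $U$. For each generator $x$, expand
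\[
\varphi^{\pm1}(x)-x=\sum_bf_b(C)\,b,\qquad f_b(1)=0.
\]
Suppose that some $b$ with $\deg b>1$ occurs. Let $s>0$ be the maximum of $(\deg b-1)/\ord f_b$ over all these expansions, where $\ord$ is the order of vanishing at $C=1$. Replacing $\varphi$ by $\varphi^{-1}$ if necessary, we assume that the maximum is attained for $\varphi$.

Filter $U$ by giving $f(C)b$ the degree $\deg b-s\ord f$. This filtration is multiplicative, and its associated graded algebra is $G[\eta]$, where $\eta$ is the class of $C-1$. By the choice of $s$, both $\varphi$ and $\varphi^{-1}$ preserve it. The induced automorphism of $G[\eta]$ sends $\eta$ to $\pm\eta$, and so gives an isomorphism
\[
\chi\colon\ G=G[\eta]/(\eta-1)\longrightarrow G[\eta]/(\eta\mp1)=G.
\]
It fixes all $K_\mu$. The element $\chi(x)-x$ is a combination, with nonzero coefficients, of those $b$ that attain the maximum in the expansion of $\varphi(x)$. This contradicts Lemma~\ref{lem-unip}.

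Hence $\varphi^{\pm1}(x)$ has degree at most $1$ for every generator $x$. Since $N\ge2$, the generators have distinct nonzero weights. So $\varphi(x)=fx$ and $\varphi^{-1}(x)=f'x$, where $f$ and $f'$ are Laurent polynomials in the $K_i$. Then $\varphi(f')f=1$, so $f$ is a unit and $\varphi$ is monomial. \qed

\medskip

The type of $\g$ enters through the choice of the same number of variables at every node of a chain. We used this in \eqref{eq-edges} and in Lemma~\ref{lem-local}. In the other types we expect more than two variables to survive at some nodes, so a different descent will be needed.

\begin{conj}
Theorem~\ref{thm-main} holds for every quantum affine algebra, untwisted or twisted.
\end{conj}

\begin{thebibliography}{99}

\bibitem{AC} J.~Alev and M.~Chamarie, \emph{D\'erivations et automorphismes de quelques alg\`ebres quantiques}, Comm. Algebra 20 (1992), 1787--1802.

\bibitem{AS} D.~G.~L. Allegretti and P.~Shan, \emph{Skein algebras and quantized Coulomb branches}, arXiv:2401.06737.

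\bibitem{Ar} V.~A. Artamonov, \emph{Valuations on quantum fields}, Comm. Algebra 29 (2001).

\bibitem{Be} J.~Beck, \emph{Braid group action and quantum affine algebras}, Comm. Math. Phys. 165 (1994), 555--568.

\bibitem{Ber} A.~Berenstein, \emph{Group-like elements in quantum groups and Feigin's conjecture}, arXiv:q-alg/9605016.

\bibitem{BFK} L.~Bezerra, V.~Futorny and I.~Kashuba, \emph{Drinfeld realization for quantum affine orthosymplectic superalgebras}, arXiv:2405.05533.

\bibitem{BFN} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. 22 (2018), 1071--1147.

\bibitem{Da} I.~Damiani, \emph{From the Drinfeld realization to the Drinfeld--Jimbo presentation of affine quantum algebras: injectivity}, Publ. Res. Inst. Math. Sci. 51 (2015), 131--171.

\bibitem{Dr} V.~G. Drinfeld, \emph{A new realization of Yangians and quantized affine algebras}, Soviet Math. Dokl. 36 (1988), 212--216.

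\bibitem{El} M.~H. \`El'-Huti, \emph{Cubic surfaces of Markov type}, Math. USSR-Sb. 22 (1974), 333--348.

\bibitem{FT} M.~Finkelberg and A.~Tsymbaliuk, \emph{Multiplicative slices, relativistic Toda and shifted quantum affine algebras}, Progr. Math. 330 (2019), 133--304.

\bibitem{GKLO} A.~Gerasimov, S.~Kharchev, D.~Lebedev and S.~Oblezin, \emph{On a class of representations of quantum groups}, Contemp. Math. 391 (2005), 101--110.

\bibitem{GKV} V.~Ginzburg, M.~Kapranov and E.~Vasserot, \emph{Residue construction of Hecke algebras}, Adv. Math. 128 (1997), 1--19.

\bibitem{LY} L.-B. Li and J.-T. Yu, \emph{Isomorphisms and automorphisms of quantum groups}, arXiv:0910.1713.

\bibitem{Lu} G.~Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.

\bibitem{MS} J.~March\'e and C.-L. Simon, \emph{Automorphisms of character varieties}, arXiv:1909.12539.

\bibitem{NT} A.~Negu\c t and A.~Tsymbaliuk, \emph{Quantum loop groups and shuffle algebras via Lyndon words}, arXiv:2102.11269.

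\bibitem{Ts} A.~Tsymbaliuk, \emph{Difference operators via GKLO-type homomorphisms: shuffle approach and application to quantum $Q$-systems}, arXiv:2207.02804.

\bibitem{Wa} Y.~Wang, \emph{Automorphisms induced on Cartan tori and centers of quantized enveloping algebras}, arXiv:2611.30981.

\bibitem{Yak} M.~Yakimov, \emph{Rigidity of quantum tori and the Andruskiewitsch--Dumas conjecture}, arXiv:1204.3218.

\bibitem{Yam} H.~Yamane, \emph{On defining relations of affine Lie superalgebras and affine quantized universal enveloping superalgebras}, Publ. Res. Inst. Math. Sci. 35 (1999), 321--390.

\end{thebibliography}

\end{document}
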